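# The sharp ergodicity threshold for multi-drawing Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mailler and Steiner proved that a balanced multi-drawing urn converges in probability if its replacement vectors are close enough to one another. We prove almost sure convergence, with optimal rates, under a weaker explicit condition. The colour space is an arbitrary measurable space, replacements may be random and unbalanced, and sampling may be without replacement. We also find the second-order behaviour. The threshold in our condition is sharp. Up to the threshold, ergodicity of a finite urn has a combinatorial characterisation that can be checked in polynomial time. Immediately above it, deciding ergodicity is coNP-hard, and there are strictly positive four-colour urns that have a unique equilibrium and almost surely diverge.

## 1. Model and results

### 1.1 The model

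Let $(E,\mathcal E)$ be a measurable space of colours and let $m\ge1$. Let $\mathcal M$ be the Banach space of finite signed measures with norm $\|\alpha\|=\sup_A|\alpha(A)|$, and let $\mathcal B$ be the space of bounded measurable functions. Write $\alpha f=\int f\,d\alpha$ and $\hat u=u/u(E)$. Fix $0<\sigma\le b<\infty$ and put
$$K=\{u\in\mathcal M: u\ge0,\ \sigma\le u(E)\le b\},$$
with the σ-field generated by the maps $u\mapsto u(A)$.

A *rule* is a probability kernel $\mathbf x\mapsto\Pi_{\mathbf x}$ from $E^m$ to $K$. It is *balanced* if $\sigma=b$. The urn starts from a finite measure $U_0\neq0$, and its composition is $\mu_n=\hat U_n$. At step $n$ we draw $\mathbf x$ from $\mu_{n-1}^{\otimes m}$, sample $\xi_n$ from $\Pi_{\mathbf x}$, and set $U_n=U_{n-1}+\xi_n$. If $U_0$ and all replacements are finite sums of unit masses and $U_0(E)\ge m$, we also allow sampling *without replacement*: $m$ distinct balls are drawn and then returned.

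Let $R(\mathbf x)$ be the mean of $\Pi_{\mathbf x}$, averaged over the $m!$ orderings of $\mathbf x$. For a measure $\omega$ on $E^m$ write $R(\omega)=\int R(\mathbf x)\,\omega(d\mathbf x)$. An *equilibrium* is a probability measure $\nu$ with $R(\nu^{\otimes m})=\varrho\nu$ for some $\varrho>0$. Define
$$q=\frac m\sigma\sup_{\mathbf x\sim\mathbf y}\|R(\mathbf x)-R(\mathbf y)\|,\qquad \delta=\frac1\sigma\sup_{\mathbf x,\mathbf y}\|R(\mathbf x)-R(\mathbf y)\|,$$
where $\mathbf x\sim\mathbf y$ means that the tuples differ in at most one coordinate. Clearly $\delta\le q\le m\delta$.

For finite $E$, call a rule *ergodic* if it has a unique equilibrium $\nu$ and, under sampling with replacement, $\mu_n\to\nu$ in probability for every $U_0$.

### 1.2 Previous results

Mailler and Steiner [MS, Theorems 1.3 and 4.2] prove that a deterministic balanced rule with finitely many colours is ergodic under the following condition.

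**(E)** Any two replacement vectors are at $\ell^1$-distance less than $2\sigma/m$.

This implies $\delta<1/m$, and hence $q<1$. For $m=2$ they also prove convergence in probability on general colour spaces, under an operator condition. Testing that condition on Dirac masses shows that it too implies $\delta<1/2$. They leave open second-order results, sampling without replacement, and a checkable condition for infinitely many colours.

For finitely many colours, more can be extracted from other work.

- Fasino and Tudisco [FT, Theorem 6.1] show, for balanced rules with $m=2$, that $q$ is the Lipschitz constant of $x\mapsto R(x^{\otimes2})/\sigma$.
- Lasmar, Mailler and Selmi [LMS] relate balanced urns to an ODE and find the fluctuations about a stable limit. With [FT], this gives almost sure convergence when $q<1$. They treat unbalanced urns only for two colours. They leave open both removing balance and characterising convergence in terms of $R$.
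- Bravo and Cominetti [BC] prove almost sure convergence of stochastic iterations of nonexpansive maps in finite dimension.
- Laslier and Laslier [LL] give a divergent rock–paper–scissors urn. It has $\delta=1$ and several equilibria.

For general colour spaces and $m=1$, see [MV] for almost sure convergence and [JMV] for fluctuations. Rates of the form $r_n$ below also occur for self-interacting chains, under contraction hypotheses of a weak, test-function type [DM].

### 1.3 New results

Let $r_n(q)$ be $n^{-1/2}$ if $q<\frac12$, $(\log n/n)^{1/2}$ if $q=\frac12$, and $n^{q-1}$ if $q>\frac12$.

**Theorem 1.** *Suppose $q\le1$ and $\delta<1$. Then there is a unique equilibrium $\nu$. For every $U_0$ and $f\in\mathcal B$, almost surely,*
$$U_nf/n\to\varrho\,\nu f\qquad\text{and}\qquad\mu_nf\to\nu f.$$
*Moreover, the following hold for $0\le f\le1$.*

*(a) If $q<1$, there is $C=C(m,q,b/\sigma,U_0(E)/\sigma)$ such that, for $n\ge2$ and $t\ge0$,*
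$$\mathbb P\big(|\mu_nf-\nu f|>C(1+t)\,r_n(q)\big)\le2e^{-t^2}.$$

*(b) If $q=1$, put $p=\lfloor m\delta\rfloor$ and $\kappa=p\binom m{p+1}\big(\frac{p+1}m-\delta\big)$. Then, almost surely,*
$$\limsup_{n\to\infty}\,(\kappa\log n)^{1/p}\,|\mu_nf-\nu f|\le1.$$

*The order in (a) is attained for every $q\in(0,1)$. Equality in (b) is attained for every $\delta\in[1/m,1)$.*

It follows that $\mu_n\to\nu$ almost surely in total variation if $E$ is countable, and weakly if $E$ is a separable metric space.

For a balanced tensor with $m=2$ and symmetrisation $\bar R$, the hypothesis reads
$$\max_{j,k,k'}\sum_i|\bar R_{ijk}-\bar R_{ijk'}|\le\sigma,\qquad \max_{j,k,j',k'}\sum_i|\bar R_{ijk}-\bar R_{ij'k'}|<2\sigma .$$
For an example with infinitely many colours, let $m\ge2$ and let $\varphi:E^m\to E$ be any measurable map. With probability $1/m$ add a ball of colour $\varphi(\mathbf x)$. Otherwise add a ball whose colour has a fixed law. Then $\delta\le1/m$, so Theorem 1 applies.

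The condition $\delta<1$ cannot be dropped. The rule that adds a copy of each drawn ball has $q=\delta=1$, and every $\nu$ is an equilibrium. For finite $E$ we can identify the exact obstruction. Call a nonempty set $A\subseteq E$ *closed* if $R(\mathbf x)$ is supported on $A$ for every $\mathbf x\in A^m$.

**Theorem 2.** *Let $E$ be finite and $q\le1$. The following are equivalent:*

1. *the rule is ergodic;*
2. *the equilibrium is unique;*
3. *any two closed sets intersect.*

*In that case the convergence is almost sure. Condition 3 can be checked in time polynomial in the size of the tensor.*

Every balanced rule with $m=1$ has $q\le1$. So Theorem 2 contains the balanced case of the Athreya–Karlin theorem [AK], which (E) does not. It also covers Examples 9 and 10 of [MS], where (E) fails.

**Theorem 3.** *Fix $m\ge2$ and a rational $a\in(1/m,1)$. Consider deterministic balanced integer tensors whose replacement vectors are at mutual $\ell^1$-distance at most $2a\sigma$, sampled with replacement. These have $\delta\le a$ and $q\le ma$.*

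*(a) There is such a tensor with four colours, strictly positive entries and a unique equilibrium $\nu$, for which $\liminf_n\|\mu_n-\nu\|>0$ almost surely for every $U_0$. The sequence $\mu_n$ almost surely diverges, and it has no limit in probability.*

*(b) Deciding whether such a tensor is ergodic is coNP-hard.*

Thus the constant in $q\le1$ cannot be increased, even if positivity and uniqueness of the equilibrium are assumed.

For the last theorem, define maps from $K$ to itself by
$$G(u)=R(\hat u^{\otimes m}),\qquad\phi_j(u)=u+\frac{G(u)-u}j,\qquad\Phi_{k,n}=\phi_n\circ\dots\circ\phi_{k+1}\quad(1\le k\le n).$$
The fixed points of $G$ are the measures $\varrho\nu$ with $\nu$ an equilibrium. Consider the following condition.

**(U)** $G$ has a fixed point $u^*=\varrho\nu$, and $\sup_{u\in K}\|\Phi_{k,n}(u)-u^*\|\to0$ as $n/k\to\infty$.

We will show that (U) holds under the hypotheses of Theorem 1 and in the ergodic case of Theorem 2. For complex bounded measurable $f$, set
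$$\mathcal Lf(x)=\frac m\varrho\int R(x,\mathbf y)f\;\nu^{\otimes(m-1)}(d\mathbf y)-m\,\nu f,\qquad V(f)=\mathbb E|\xi f-u^*f|^2,$$
where $\xi$ is the replacement that follows a draw from $\nu^{\otimes m}$. Let $\lambda=\max\operatorname{Re}\operatorname{spec}\mathcal L$. We will see that $\lambda\le q$. Put $Z_n=U_n/n-u^*$.

**Theorem 4.** *Assume (U), with no restriction on $q$, and let $f\in\mathcal B$ be real. Then $Z_nf\to0$ almost surely.*

*(a) If $\lambda<\frac12$, then $\sqrt n\,Z_nf\Rightarrow\mathcal N\big(0,\int_0^\infty e^{-t}V(e^{t\mathcal L}f)\,dt\big)$.*

*For (b) and (c), suppose that $f=f_0+f_1+\dots+f_r$, where $\|e^{t\mathcal L}f_0\|_\infty=O(e^{\theta t})$ for some $\theta<\lambda$, and $\mathcal Lf_i=\zeta_if_i$ for $i\ge1$, with distinct $\zeta_i$ of real part $\lambda$.*

*(b) If $\lambda=\frac12$, then $\sqrt{n/\log n}\,Z_nf\Rightarrow\mathcal N\big(0,\sum_{i\ge1}V(f_i)\big)$.*

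*(c) If $\frac12<\lambda<1$, then for $i\ge1$ the sequence $n^{1-\zeta_i}Z_nf_i$ converges almost surely and in $L^2$ to a variable $W_i$. Moreover $Z_nf=\sum_{i\ge1}n^{\zeta_i-1}W_i+o(n^{\lambda-1})$ in $L^2$.*

Every $f$ has such a decomposition if the spectrum on the line $\operatorname{Re}\zeta=\lambda$ consists of simple poles of the resolvent. The identity $\mu_nf-\nu f=\frac n{U_n(E)}Z_n(f-\nu f)$ transfers the results to $\mu_n$.

For finitely many colours, the bare almost sure convergence could also be obtained by the methods of [LMS, BC], and the balanced case of Theorem 4 is essentially in [LMS]. The new contributions are Theorems 1 and 4 on general colour spaces, the criterion without balance, the exact critical rate, and Theorems 2 and 3.

**Method.** On a general colour space the noise need not average out in norm, since $\mu_n$ may be atomic while $\nu$ is diffuse. Also, $G$ need not be weakly continuous. We therefore use the norm only for the deterministic maps $\Phi_{k,n}$, and compare the urn with them by telescoping scalar functionals. This idea comes from the theory of propagation of chaos, for example [MMW]. The critical contraction in Lemma 6 is related to the branching criterion for mean-field equations in [MSS]. The example in Theorem 3(a) is modelled on May–Leonard competition [ML].

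From now on we rescale so that $\sigma=1$. Constants $C$ may change from line to line.

## 2. The deterministic dynamics

The map $G$ is Fréchet smooth on $\{u\in\mathcal M:u(E)>0\}$. For a map $F$ that is smooth near $K$, write $|F|_i=\sup_K\|D^iF\|$. Each $|G|_i$ is bounded in terms of $i,m,b$, and the same holds for $u\mapsto\hat u$.

Let $N_s$ be binomial with parameters $m$ and $s$, and put
$$g(s)=\mathbb E\min(qN_s/m,\delta)\quad(0\le s\le1),\qquad g(s)=g(1)\quad(s\ge1).$$
This function is continuous and nondecreasing, and $g(s)\le qs$.

**Lemma 5.** *Let $u,v\in K$ and $s=\|\hat u-\hat v\|$. Then*
$$s\le\frac{\|u-v\|}{\max(u(E),v(E))},\qquad\|G(u)-G(v)\|\le g(s),\qquad\|DG(u)\|\le q.$$

*Proof.* For a measure $\alpha$ of total mass zero, $\|\alpha\|=\sup_A\alpha(A)$. If $u(E)\ge v(E)$, then $\hat u(A)-\hat v(A)\le(u(A)-v(A))/u(E)$. This proves the first inequality, in fact for all nonzero finite measures.

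If $s>0$, write $\hat u=(1-s)\omega+s\alpha$ and $\hat v=(1-s)\omega+s\alpha'$, with probability measures $\omega,\alpha,\alpha'$ and $\alpha\perp\alpha'$. By symmetry of $R$,
$$G(u)-G(v)=\sum_{i=1}^m\mathbb P(N_s=i)\Big[R(\alpha^{\otimes i}\otimes\omega^{\otimes(m-i)})-R(\alpha'^{\otimes i}\otimes\omega^{\otimes(m-i)})\Big].\tag{1}$$
The $i$th bracket has norm at most $\min(qi/m,\delta)$. This proves the second inequality.

Finally, for $\alpha\in\mathcal M$,
$$DG(u)\alpha=\frac m{u(E)}R\big(\alpha_0\otimes\hat u^{\otimes(m-1)}\big),\qquad\alpha_0=\alpha-\alpha(E)\hat u.\tag{2}$$
We may assume $\alpha(E)\ge0$. Then $\alpha_0\le\alpha$ and $\alpha_0(E)=0$, so $\|\alpha_0\|\le\|\alpha\|$. Also $\alpha_0$ is $\|\alpha_0\|$ times a difference of two probability measures. Hence (2) has norm at most $q\|\alpha\|$. ∎

**Lemma 6.** *If $q\le1$ and $\delta<1$, then $G$ has a unique fixed point and (U) holds. If moreover $q=1$, then*
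$$\sup_{u\in K}\|\Phi_{k,n}(u)-u^*\|\le\big((\kappa-o(1))\log(n/k)\big)^{-1/p}\qquad(n/k\to\infty).\tag{3}$$

*Proof.* Put $h(s)=s-g(s)$. If $q<1$, then $h>0$ on $(0,\infty)$. The same is true if $q=1$, because then $h(s)=\mathbb E(N_s/m-\delta)^+$ for $s\le1$. In that case $1\le p\le m-1$, and the smallest value of $N_s$ that contributes is $p+1$. Therefore
$$h(s)\sim(\kappa/p)\,s^{p+1}\qquad(s\downarrow0).\tag{4}$$

By Lemma 5, $\|G(u)-G(v)\|\le g(\|u-v\|)$. The nested sets $G^n(K)$ thus have diameters at most $g^{\circ n}(b)$, which tends to $0$. By completeness and continuity, $G$ has a unique fixed point $u^*$.

The numbers $d_j=\|\Phi_{k,j}(u)-u^*\|$ are at most $b$ and satisfy
$$d_j\le d_{j-1}-h(d_{j-1})/j.$$
Since $h$ is bounded away from zero on each interval $[\varepsilon,b]$, (U) follows.

Let $q=1$ and $\varepsilon>0$. By (U) and (4) there is $T$, independent of $u$ and $k$, such that $p\,h(d_{j-1})\ge(\kappa-\varepsilon)d_{j-1}^{p+1}$ for $j>Tk$. By convexity of $x\mapsto x^{-p}$, we get $d_j^{-p}\ge d_{j-1}^{-p}+(\kappa-\varepsilon)/j$ for these $j$, unless $d_j=0$. Summing gives (3). ∎

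We also need bounds on derivatives. Lemma 5 gives
$$|\Phi_{k,n}|_1\le\prod_{j=k+1}^n\Big(1-\frac{1-q}j\Big).\tag{5}$$
Differentiate $\Phi_{k,j}=\phi_j\circ\Phi_{k,j-1}$, use $D^i\phi_j=D^iG/j$ for $i\ge2$, and iterate in $j$. This gives
$$|\Phi_{k,n}|_2\le C\sum_{j=k+1}^n\frac{|\Phi_{j,n}|_1}j\,|\Phi_{k,j-1}|_1^2,\tag{6}$$
$$|\Phi_{k,n}|_3\le C\sum_{j=k+1}^n\frac{|\Phi_{j,n}|_1}j\Big(|\Phi_{k,j-1}|_1^3+|\Phi_{k,j-1}|_1|\Phi_{k,j-1}|_2\Big).$$

For $0<\beta\le1$, say that $(D_\beta)$ holds if $G$ has a fixed point $u^*$ and $|\Phi_{k,n}|_1\le C(k/n)^\beta$ for all $k\le n$. Since $\sum_{j>k}j^{-1}(j/n)^\beta(k/j)^{2\beta}\le C(k/n)^\beta$, condition $(D_\beta)$ implies
$$\sup_{u\in K}\|\Phi_{k,n}(u)-u^*\|+\sum_{i=1}^3|\Phi_{k,n}|_i\le C(k/n)^\beta.\tag{7}$$

## 3. Comparing the urn with the deterministic dynamics

Put $u_n=\frac1n\sum_{j\le n}\xi_j\in K$, and let $(\mathcal F_n)$ be the natural filtration. Then $U_n/n-u_n$ and, by Lemma 5, $\mu_n-\hat u_n$ have norm at most $U_0(E)/n$.

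For $u\in K$, let $\Pi_u=\int\Pi_{\mathbf x}\,\hat u^{\otimes m}(d\mathbf x)$. Its mean is $G(u)$. Sampling from $N$ balls with and without replacement gives laws within $\binom m2/N$ in total variation. So under either scheme, for $j\ge2$,
$$\big\|\operatorname{Law}(\xi_j\mid\mathcal F_{j-1})-\Pi_{u_{j-1}}\big\|\le C/j.\tag{8}$$
Let $\Delta_j=\xi_j-\mathbb E[\xi_j\mid\mathcal F_{j-1}]$, where the mean is taken set by set. Then
$$u_j=\phi_j(u_{j-1})+(\Delta_j+\varepsilon_j)/j,\qquad\|\Delta_j\|\le b,\quad\|\varepsilon_j\|\le C/j.\tag{9}$$

A *polynomial* on $\mathcal M$ is a finite sum of terms $u\mapsto u^{\otimes i}H$, where $i\ge0$ and $H$ is bounded and measurable on $E^i$. A *regular functional* is a quotient $P/Q$ of polynomials with $\inf_KQ>0$. We use two facts about them.

- They are closed under sums, products and composition with $\phi_j$. Indeed, since $R$ is a bounded kernel, $P\circ\phi_j$ is a polynomial divided by a power of $u(E)$.
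- If $\Psi$ is regular, then $D\Psi(u)\alpha=\alpha(\nabla\Psi(u))$ for a function $\nabla\Psi(u)\in\mathcal B$ that is jointly measurable in $u$ and the colour. Testing on Dirac masses gives $\|\nabla\Psi(u)\|_\infty\le\|D\Psi(u)\|$.

The second fact ensures that $D\Psi(u)$ commutes with setwise expectations.

**Lemma 7.** *Let $\Psi$ be regular and $1\le k\le n$. Put $\Psi_j=\Psi\circ\Phi_{j,n}$ and $\psi_j(u)=\nabla\Psi_j(\phi_j(u))$. Then*
$$\Psi(u_n)=\Psi_k(u_k)+\sum_{j=k+1}^n\frac{\Delta_j(\psi_j(u_{j-1}))}j+\mathrm{Err},\qquad|\mathrm{Err}|\le C\sum_{j=k+1}^n\frac{|\Psi_j|_1+|\Psi_j|_2}{j^2}.$$
*The terms of the first sum are martingale differences, and the $j$th is bounded by $b|\Psi_j|_1/j$.*

*Proof.* Since $\Psi_{j-1}=\Psi_j\circ\phi_j$,
$$\Psi(u_n)-\Psi_k(u_k)=\sum_{j=k+1}^n\big[\Psi_j(u_j)-\Psi_j(\phi_j(u_{j-1}))\big].$$
Apply Taylor's formula in the convex set $K$ and use (9). The function $\psi_j(u_{j-1})$ is determined by $\mathcal F_{j-1}$, so its integral against $\Delta_j$ has conditional mean zero. ∎

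**Lemma 8.** *(i) Under (U), $u_nf\to u^*f$ almost surely for every $f\in\mathcal B$.*

*(ii) Under $(D_\beta)$, every regular $\Psi$ with $|\Psi|_1+|\Psi|_2\le1$ satisfies, for $n\ge2$ and $t\ge0$,*
$$\mathbb P\big(|\Psi(u_n)-\Psi(u^*)|>C(1+t)\,r_n(1-\beta)\big)\le2e^{-t^2}.$$

*Proof.* (i) Fix $T>1$, and apply Lemma 7 with $\Psi(u)=uf$ and $k=\lfloor n/T\rfloor$. By (5) and (6), $|\Psi_j|_1+|\Psi_j|_2\le C_T$ for $k\le j\le n$. So both the error and the sum of the squared bounds on the martingale differences are $O(1/n)$. Azuma's inequality and the Borel–Cantelli lemma give $u_nf-\Phi_{k,n}(u_k)f\to0$ almost surely. Now let $T\to\infty$ through the integers and use (U).

(ii) Take $k=1$. By (7), $|\Psi_j|_1+|\Psi_j|_2\le C(j/n)^\beta$. Put
$$S_n^2=\sum_{j=1}^nj^{-2}(j/n)^{2\beta}\asymp r_n(1-\beta)^2.$$
We have $|\Psi_1(u_1)-\Psi(u^*)|\le Cn^{-\beta}\le CS_n$, and $|\mathrm{Err}|\le CS_n$ by Cauchy–Schwarz. The squared bounds on the martingale differences sum to at most $CS_n^2$. Apply Azuma's inequality. ∎

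## 4. Proof of Theorem 1

Lemmas 6 and 8(i) give uniqueness and almost sure convergence. For the rates, take $\Psi(u)=\hat uf$ and recall that $|\mu_nf-\Psi(u_n)|\le C/n$.

**Part (a).** By (5), $|\Phi_{k,n}|_1\le2(k/n)^{1-q}$. Apply Lemma 8(ii) with $\beta=1-q$. All constants involved depend only on $m$, $q$, $b$ and $U_0(E)$.

**Part (b).** By (5) and (6), $|\Psi_j|_1\le C$ and $|\Psi_j|_2\le C\log n$. Apply Lemma 7 with $k=\lceil(\log n)^5\rceil$. The error is $O((\log n)^{-4})$. By Azuma's inequality, the martingale exceeds $(\log n)^{-3/2}$ in absolute value with probability at most $2\exp(-c(\log n)^2)$, which is summable. Finally, Lemma 5 and (3) give
$$|\Psi_k(u_k)-\nu f|\le\|\Phi_{k,n}(u_k)-u^*\|\le(1+o(1))(\kappa\log n)^{-1/p}.$$
Since $p\ge1$, the other terms are of smaller order.

**Optimality.** We use two-colour rules of total mass $1$, sampled with replacement. Let $N$ be the number of drawn balls of colour 1. Put $s_n=\mu_n(1)$ and $\gamma_n=1/(U_0(E)+n+1)$.

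For (a), add mass $(1-q)/2+qN/m$ of colour 1. This rule has coefficient $q$, and
$$s_{n+1}-\tfrac12=(1-(1-q)\gamma_n)(s_n-\tfrac12)+\gamma_n\Delta_{n+1}(1).$$
Since $\mathbb E\,\Delta_n(1)^2\to q^2/(4m)>0$, taking second moments gives $\mathbb E(s_n-\frac12)^2\asymp r_n(q)^2$.

For (b), add mass $\min(N/m,\delta)$ of colour 1, and let $U_0(1)>0$. This rule has $q=1$ and the given $\delta$. Its equilibrium has $\nu(1)=0$, so $s_n\to0$. Write $s_{n+1}=s_n(1+x_n)$. Then
$$\mathbb E[x_n\mid\mathcal F_n]=-\gamma_n\frac{h(s_n)}{s_n},\qquad|x_n|\le\gamma_n+\frac{\xi_{n+1}(1)}{U_n(1)}.$$
We have $(\xi_{n+1}(1)/U_n(1))^2\le C\,(1/U_n(1)-1/U_{n+1}(1))$. So $\sum x_n^2$ is bounded by a constant, and $\sum(x_n-\mathbb E[x_n\mid\mathcal F_n])$ converges almost surely.

Put $A_n=\sum_{j<n}\gamma_jh(s_j)/s_j$. It follows that $\log s_n+A_n$ converges, that is, $s_n\sim We^{-A_n}$ for some $W\in(0,\infty)$. By (4),
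$$e^{pA_{n+1}}-e^{pA_n}\sim\kappa\gamma_ns_n^pe^{pA_n}\sim\kappa W^p/n.$$
Hence $s_n\sim(\kappa\log n)^{-1/p}$ almost surely. ∎

## 5. Proof of Theorem 2

By Brouwer's theorem, every closed set supports an equilibrium. So an equilibrium exists, and $1\Rightarrow2\Rightarrow3$.

**$3\Rightarrow2$.** Suppose that $u\ne v$ are fixed points of $G$. Then $s=\|\hat u-\hat v\|>0$, and Lemma 5 gives
$$s\max(u(E),v(E))\le\|u-v\|=\|G(u)-G(v)\|\le s.$$
Thus $u(E)=v(E)=1$.

Let $A$ and $A'$ be the disjoint supports of $\alpha$ and $\alpha'$ in (1). Evaluate (1) on $A$. The left side is $s=\mathbb EN_s/m$, and the $i$th bracket is at most $i/m$. Since $\mathbb P(N_s=m)>0$, the $m$th bracket equals $1$. Hence $R(\alpha^{\otimes m})(A)\ge1$.

Every $R(\mathbf x)$ has mass at least $1$, and $R(u^{\otimes m})=u$ has mass $1$. As $A\subseteq\operatorname{supp}u$, it follows that $R(\mathbf x)(E)=1$ for all $\mathbf x\in A^m$. Therefore each of these $R(\mathbf x)$ is supported on $A$. So $A$ is closed, and by symmetry so is $A'$. This contradicts 3.

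**$2\Rightarrow1$.** We use the following theorem of Cominetti, Soto and Vaisman [CSV]. Let $G$ be a nonexpansive self-map of a bounded convex subset $K$ of a normed space, and let $w_j=(1-t_j)w_{j-1}+t_jG(w_{j-1})$ with $t_j\in[0,1]$. Then
$$\|G(w_n)-w_n\|\le\operatorname{diam}(K)\Big(\pi\sum_{j\le n}t_j(1-t_j)\Big)^{-1/2}.$$
Our $G$ is nonexpansive by Lemma 5. So $w=\Phi_{k,n}(u)$ satisfies $\|G(w)-w\|\to0$ as $n/k\to\infty$, uniformly in $u$. Since $K$ is compact and the fixed point is unique, (U) holds. Lemma 8(i) gives almost sure convergence.

**Checking condition 3.** The smallest closed set containing a given colour is found by repeatedly adjoining the supports of $R(\mathbf x)$, for tuples $\mathbf x$ from the current set. This takes at most $|E|$ rounds. Condition 3 holds exactly when these $|E|$ sets intersect pairwise. ∎

## 6. Proof of Theorem 3

### 6.1 A family of rules

Let $E=\{0\}\cup\mathcal I$. Choose a matrix $B\in[0,1]^{\mathcal I\times\mathcal I}$, extended by $B_{0i}=B_{i0}=0$ for all $i\in E$. Choose $\eta_i\ge0$ for $i\in\mathcal I$, with $\sum\eta_i<1-a$. After drawing $\mathbf x$:

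- add mass $\eta_i$ of each colour $i\in\mathcal I$;
- if $\mathbf x$ has a nonzero entry, add mass $a(1-B_{x_1x_2})$ of the colour of its first nonzero entry;
- add colour $0$ to bring the total to $1$.

All replacement vectors dominate a common nonnegative vector of mass $1-a$, so their $\ell^1$-distances are at most $2a$. Our parameters will be rational, and clearing denominators gives an integer tensor.

Put $Y_n=(\mu_n(i))_{i\in\mathcal I}$ and $\gamma_n=1/(U_0(E)+n+1)$. Restricting $\Delta_{n+1}$ to $\mathcal I$, we have $Y_{n+1}-Y_n=\gamma_n(F(Y_n)+\Delta_{n+1})$, where
$$F_i(y)=\eta_i+y_i\big(\ell(s)-a(By)_i\big),\qquad s=\sum_{i\in\mathcal I}y_i,\qquad\ell(s)=a\sum_{j=0}^{m-1}(1-s)^j-1.$$
The equilibria correspond to the zeros of $F$ in $\{y\ge0,\ s\le1\}$.

The function $\ell$ decreases strictly from $\ell(0)=ma-1>0$ to $\ell(1)=a-1<0$. Let $s_0\in(0,1)$ solve $\ell(s_0)=as_0/3$, and fix a rational $\eta_0$ with
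$$0<\eta_0<\min\big(as_0^2/216,\ (1-a)/3\big).$$

For a $C^2$ function $w$ on $\mathbb R^{\mathcal I}$, write $\dot w=\nabla w\cdot F$.

**Lemma 9.** *Almost surely, the following holds for all $x<x'$ and $c>0$. If $\dot w(Y_n)\le-c$ for all large $n$ with $w(Y_n)\in[x,x']$, then $\limsup w(Y_n)\le x$ or $\liminf w(Y_n)\ge x'$.*

*Proof.* By Taylor's formula and $L^2$ martingale convergence, $w(Y_{n+1})-w(Y_n)=\gamma_n\dot w(Y_n)+e_n$, where $\sum e_n$ converges almost surely. The increments tend to zero, so no subinterval of $(x,x')$ is crossed upwards infinitely often. Since $\sum\gamma_n=\infty$, the sequence cannot converge to a point of $(x,x')$ either. ∎

Choosing $x'$ above the range of $w(Y_n)$ excludes the second alternative. We also apply the lemma to $-w$. By using a cutoff, we may apply it to functions that are smooth only near a compact set that eventually contains $Y_n$.

### 6.2 Divergence

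Take $\mathcal I=\{1,2,3\}$ with cyclic indices, $(By)_i=y_{i+1}$, and $\eta_i=\eta_0$. All entries of the tensor are positive. With $S=\sum_{i<j}(y_i-y_j)^2$, we have
$$\dot s=\chi(s)+aS/6,\qquad\chi(s)=3\eta_0+s\big(\ell(s)-as/3\big).\tag{10}$$
The function $\chi(s)/s$ is strictly decreasing, positive at $s_0$ and negative at $1$. So there is $s_*\in(s_0,1)$ with $\chi>0$ on $[0,s_*)$ and $\chi<0$ on $(s_*,1]$.

*The equilibrium is unique.* At a zero of $F$, all $y_i$ are positive and $ay_{i+1}=\eta_0/y_i+\ell(s)$. Thus $y_i>y_j$ implies $y_{i+1}<y_{j+1}$. Applying this three times gives $y_i<y_j$, which is absurd. So the coordinates are equal, and the only zero is $y^*=(\bar y,\bar y,\bar y)$ with $\bar y=s_*/3$.

*The urn does not converge to it.* On the plane $\sum v_i=0$,
$$(DF(y^*)v)_i=-(\eta_0/\bar y)\,v_i-a\bar y\,v_{i+1}.$$
Both eigenvalues on this plane have real part $a\bar y/2-\eta_0/\bar y>0$.

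We use Pemantle's theorem [P, Theorem 1]. It applies to a recursion of our form with smooth $F$, steps $\gamma_n\asymp1/n$ and bounded martingale differences. It states that $\mathbb P(Y_n\to y^*)=0$ provided that:

- $DF(y^*)$ has an eigenvalue with positive real part;
- $\mathbb E[(v\cdot\Delta_{n+1})^+\mid\mathcal F_n]\ge c>0$ for all unit vectors $v$, whenever $Y_n$ is near $y^*$.

Near $y^*$, the draws $(0,\dots,0)$ and $(i,0,\dots,0)$ have probabilities bounded below. Restricted to $\mathcal I$, their replacement vectors affinely span $\mathbb R^3$. So the second condition also holds, and $\mathbb P(Y_n\to y^*)=0$.

*The urn stays away from it.* By (10) and Lemma 9, $\liminf s(Y_n)\ge s_*>s_0$. Let $w=27y_1y_2y_3/s^3\in[0,1]$. For $s>0$, we have $w=1$ exactly when $S=0$. Where $w>0$,
$$\frac{\dot w}w=\eta_0\Big(\sum_i\frac1{y_i}-\frac9s\Big)-\frac{aS}{2s}=\frac1s\sum_{i<j}(y_i-y_j)^2\Big(\frac{\eta_0}{y_iy_j}-\frac a2\Big).$$
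If $s\ge s_0$ and $w\ge\frac12$, then $y_iy_j\ge y_1y_2y_3/s\ge s_0^2/54$. Hence $\eta_0/(y_iy_j)\le a/4$ and $\dot w\le-aS/8$.

Apply Lemma 9 on $[\frac12,x']$ for each $x'\in(\frac12,1)$. Almost surely, either $\limsup w(Y_n)\le\frac12$ or $w(Y_n)\to1$. In the second case $S(Y_n)\to0$. Then (10) and Lemma 9 give $s(Y_n)\to s_*$, so $Y_n\to y^*$. This has probability zero. Therefore $\limsup w(Y_n)\le\frac12$ almost surely. Since $w(y^*)=1$, we get $\liminf\|\mu_n-\nu\|>0$.

Finally, the strong law for bounded martingale differences gives
$$Y_n-\frac1n\sum_{j<n}\big(Y_j+F(Y_j)\big)\to0\quad\text{almost surely}.$$
So any limit of $Y_n$, pathwise or in probability, is almost surely a zero of $F$. We have just excluded the only zero. This proves (a).

### 6.3 Hardness

Take a graph with vertex set $J$ and an integer $1\le k\le|J|$. Put $\mathcal I=J\cup\{*\}$. Set $\eta_*=\eta=\eta_0/(k(k+1))$, and $\eta_i=0$ for $i\in J$. Define $B$ as follows:

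- for $i,j\in J$, $B_{ij}=0$ if $ij$ is an edge, and $B_{ij}=1$ otherwise, including when $i=j$;
- $B_{*j}=1/k$ for $j\in J$;
- $B_{i*}=0$ for all $i\in\mathcal I$.

As $m$ and $a$ are fixed, the integer tensor can be constructed in polynomial time. We show that it is ergodic if and only if the graph has no clique of size $k+1$. Deciding the latter is coNP-complete.

Write $t=\sum_{i\in J}y_i$, and let $z$ be the coordinate of colour $*$. Then
$$\dot t=t\,\ell(s)-a\sum_{i,j\in J}B_{ij}y_iy_j,\qquad\dot z=\eta+z\big(\ell(s)-at/k\big)\ge\eta-z.$$
The function $\eta+z\ell(z)$ changes sign exactly once on $[0,1]$, from positive to negative, at its only zero $\bar z$. So there is exactly one equilibrium with $t=0$.

*Suppose there is no $(k+1)$-clique.* The Motzkin–Straus theorem [MoS] gives $2\sum_{\text{edges }ij}y_iy_j\le(1-1/k)t^2$. Equivalently, $\sum_{i,j\in J}B_{ij}y_iy_j\ge t^2/k$. Hence $w=t/z$ satisfies
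$$\dot w\le-\eta w/z\le-\eta w.$$
Every equilibrium has $z\ge\eta$, and therefore $t=0$. So the equilibrium is unique. Lemma 9 gives in turn $\liminf z(Y_n)\ge\eta$, then $w(Y_n)\to0$, and then $z(Y_n)\to\bar z$. The rule is ergodic.

*Suppose there is a $(k+1)$-clique.* Spread the mass $t$ uniformly on it. The resulting point is an equilibrium if
$$\ell(s)=\frac{at}{k+1}\qquad\text{and}\qquad a\,t\,z=\eta_0.$$
For $\theta\in[0,\frac12]$, put $t=\theta s$ and $z=(1-\theta)s$. The first equation has a unique solution $s(\theta)\in(s_0,1)$, which is continuous in $\theta$. Then $atz=a\theta(1-\theta)s(\theta)^2$ vanishes at $\theta=0$ and exceeds $\eta_0$ at $\theta=\frac12$. So there is a second equilibrium, and the rule is not ergodic. ∎

## 7. Proof of Theorem 4

Almost sure convergence is Lemma 8(i). Put $L=DG(u^*)$. By (2), $(L\alpha)f=\alpha(\mathcal Lf)$. So $\|e^{tL}\|$ and $\|e^{t\mathcal L}\|$ agree up to a bounded factor, and both have exponential growth rate $\lambda$. In particular, $\lambda\le q$ by Lemma 5.

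Assume $\lambda<1$, and let $\beta$ be any number with $0<\beta<\min(\frac12,1-\lambda)$.

### Step 1: $(D_\beta)$ holds

Choose $\lambda<\lambda'<1-\beta$, and use on $\mathcal M$ the equivalent norm $\sup_{t\ge0}e^{-\lambda't}\|e^{tL}\alpha\|$. In this norm, $e^{(L-I)/j}$ has operator norm at most $e^{-(1-\lambda')/j}$. For $v\in K$,
$$D\phi_j(v)=e^{(L-I)/j}+O\big(j^{-2}+j^{-1}\|v-u^*\|\big).$$
By (U), there is $T$ such that $D\phi_j(\Phi_{k,j-1}(u))$ has norm at most $1-\beta/j$ for all $u\in K$ and $j>Tk$. The factors with $k<j\le Tk$ have norm at most $1+C/j$, so their product is bounded. The chain rule gives $(D_\beta)$.

### Step 2: quadratic terms are small

Call a regular functional $\Psi$ *flat* if $\Psi(u^*)=0$ and $D\Psi(u^*)=0$. We claim that every flat $\Psi$ satisfies
$$|\mathbb E\Psi(u_n)|\le C|\Psi|_2\,n^{-2\beta},\qquad\|\Psi(u_n)\|_{L^2}\le C(|\Psi|_2+|\Psi|_3)\,n^{-2\beta}.\tag{11}$$
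These bounds hold although $\|u_n-u^*\|$ need not tend to zero.

Flatness gives $|\Psi(v)|\le|\Psi|_2\|v-u^*\|^2$ and $\|D\Psi(v)\|\le|\Psi|_2\|v-u^*\|$ on $K$. By (7) and the chain rule,
$$|\Psi_j|_i\le C|\Psi|_2(j/n)^{2\beta}\quad(i=0,1,2),\qquad|\Psi_j|_3\le C(|\Psi|_2+|\Psi|_3)(j/n)^{2\beta}.$$
Apply Lemma 7 with $k=1$. Since $2\beta<1$, both $\Psi_1(u_1)$ and the error are bounded by $C|\Psi|_2n^{-2\beta}$. This proves the first bound in (11).

For the second bound, normalise so that $|\Psi|_2+|\Psi|_3\le1$. It remains to estimate the martingale. The map $\psi_j$, with values in $\mathcal B$, vanishes at $u^*$. It and its first two derivatives are $O((j/n)^{2\beta})$ on $K$. Consider
$$\Theta_j(u)=\int\big(\xi(\psi_j(u))\big)^2\,\Pi_u(d\xi).$$
Expanding the square and using Fubini's theorem shows that $\Theta_j$ is regular. It is also a fixed bounded multilinear form evaluated at $(\hat u,\dots,\hat u,\psi_j(u),\psi_j(u))$. Hence it is flat, and $|\Theta_j|_2\le C(j/n)^{4\beta}$.

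By (8), and by the first bound in (11) applied to $\Theta_j$ at time $j-1$,
$$\mathbb E\big[\Delta_j(\psi_j(u_{j-1}))^2\big]\le\mathbb E\Theta_j(u_{j-1})+Cj^{-1}(j/n)^{4\beta}\le Cj^{-2\beta}(j/n)^{4\beta}.$$
So the martingale has variance at most $Cn^{-4\beta}\sum_jj^{2\beta-2}\le Cn^{-4\beta}$. This proves (11).

### Step 3: linearisation

Put $z_n=u_n-u^*$, so that $\|Z_n-z_n\|=O(1/n)$. By (9),
$$z_j=z_{j-1}+\frac{(L-I)z_{j-1}+\Delta_j+e_j}j,\qquad e_j=G(u_{j-1})-u^*-Lz_{j-1}+\varepsilon_j.$$
For $\varphi\in\mathcal B$, the functional $u\mapsto(G(u)-u^*-L(u-u^*))\varphi$ is flat. So (11) gives
$$\|e_j\varphi\|_{L^2}\le Cj^{-2\beta}\|\varphi\|_\infty.\tag{12}$$

Let $P_{j,n}=\prod_{i=j+1}^n(I+(\mathcal L-I)/i)$. Iterating the recursion gives
$$z_nf=M_n(f)+\Big[z_1(P_{1,n}f)+\sum_{j=2}^n\frac{e_j(P_{j,n}f)}j\Big],\qquad M_n(f)=\sum_{j=2}^n\frac{\Delta_j(P_{j,n}f)}j.\tag{13}$$
The $i$th factor of $P_{j,n}$ equals $(I+O(i^{-2}))\exp\big((\mathcal L-I)\log\frac i{i-1}\big)$, and all these operators commute. Thus, uniformly in $n\ge j$,
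$$P_{j,n}=\big(I+O(1/j)\big)\,\frac jn\,e^{\log(n/j)\mathcal L}.\tag{14}$$

Suppose that $\|e^{t\mathcal L}f\|_\infty=O(e^{\theta t})$, where $1-\theta<\min(1,2-2\lambda)$. Then $\|P_{j,n}f\|_\infty\le C(j/n)^{1-\theta}$. Choose $\beta$ with $2\beta>1-\theta$. By (12) and (13),
$$\|z_nf-M_n(f)\|_{L^2}=O(n^{\theta-1}).\tag{15}$$

We also need the conditional variances. For real $\varphi$, the variance of $\xi\varphi$ under $\Pi_u$ is a regular functional of $u$. Its first two derivatives are $O(\|\varphi\|_\infty^2)$. So (8) and Lemma 8(ii) give
$$\mathbb E\,\big|\mathbb E[(\Delta_j\varphi)^2\mid\mathcal F_{j-1}]-V(\varphi)\big|\le Cj^{-\beta}\|\varphi\|_\infty^2.\tag{16}$$

### Step 4: the three regimes

We use the martingale central limit theorem [HH, Corollary 3.1] in the following form. If the differences of a martingale array tend to zero uniformly, and the sum of their conditional variances tends in probability to a constant $v$, then the row sums converge in law to $\mathcal N(0,v)$.

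**(a)** Choose $\theta\in(\max(\lambda,0),\frac12)$. By (15), it suffices to treat $\sqrt n\,M_n(f)$. Its differences are $O(n^{\theta-1/2})$. By (16) and (14), the sum of its conditional variances is
$$\frac1n\sum_{j=2}^nV\big(e^{\log(n/j)\mathcal L}f\big)+o(1)\qquad\text{in }L^1.$$
The summands are $O((n/j)^{2\theta})$, and $2\theta<1$. So this Riemann sum converges to
$$\int_0^1V(e^{\log(1/x)\mathcal L}f)\,dx=\int_0^\infty e^{-t}V(e^{t\mathcal L}f)\,dt.$$

**(b)** Here $\|e^{t\mathcal L}f\|_\infty=O(e^{t/2})$, so by (15) it suffices to treat $\sqrt{n/\log n}\,M_n(f)$. Its differences are $O((\log n)^{-1/2})$. By (16), (14) and the bound on $f_0$, the sum of its conditional variances is
$$\frac1{\log n}\sum_{j=2}^n\frac1j\,V\Big(\sum_{i\ge1}(n/j)^{\zeta_i-1/2}f_i\Big)+o(1)\qquad\text{in }L^1.$$
The exponents $\zeta_i-\frac12$ are distinct and purely imaginary. For purely imaginary $\zeta\ne0$, the partial sums of $\sum j^{-1-\zeta}$ are bounded. So the cross terms vanish in the limit, which is $\sum_{i\ge1}V(f_i)$.

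**(c)** By increasing the exponent $\theta$ for $f_0$, we may assume that $\frac12<\theta<\lambda$ and $1-\theta<2-2\lambda$. Then
$$\mathbb E|M_n(f_0)|^2\le Cn^{2\theta-2}\sum_jj^{-2\theta}.$$
With (15), this gives $\|z_nf_0\|_{L^2}=O(n^{\theta-1})=o(n^{\lambda-1})$.

For $i\ge1$, put $c_n=\prod_{j=2}^n(1+(\zeta_i-1)/j)$. Then $c_n\sim c\,n^{\zeta_i-1}$ with $c\ne0$, and (13) becomes
$$\frac{z_nf_i}{c_n}=z_1f_i+\sum_{j=2}^n\frac{\Delta_jf_i}{jc_j}+\sum_{j=2}^n\frac{e_jf_i}{jc_j}.$$
The first sum is an $L^2$-bounded martingale, because $\sum j^{-2\lambda}<\infty$. Choose $\beta>(1-\lambda)/2$. By (12), the terms of the second sum have $L^2$ norms $O(j^{-\lambda-2\beta})$, which are summable. So both sums converge almost surely and in $L^2$. ∎
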